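# A short proof of the classification of eternal mean convex flows in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mramor proved that a connected, properly embedded, eternal, strictly mean convex flow in $\mathbb R^3$ of finite entropy and finite total curvature type is either a topological plane or an annulus that flows out of a catenoid. We give a short proof. It also shows that the hypothesis of finite total curvature type can be dropped.

## 1. Introduction

An *eternal, properly embedded, strictly mean convex flow* is a smooth family of embeddings $F(\cdot,t):M\to\mathbb R^3$, $t\in\mathbb R$, of a surface without boundary, with
$$\partial_tF=\vec H=H\nu,\qquad |\nu|=1,\qquad H>0 .$$
As usual, properness of the flow means that $F$ is proper on each $M\times[a,b]$. Put $M_t=F(M,t)$. Closed surfaces become singular in finite time, so $M$ is noncompact. Finite entropy is used only through the area bound
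$$|M_t\cap B_r(x)|\le\Lambda r^2\qquad\text{for all }x,r,t. \tag{1}$$

**Theorem.** *Let $M_t\subset\mathbb R^3$ be a connected, eternal, properly embedded, strictly mean convex flow of finite entropy. Then one of the following holds.*

1. *$M_t$ is homeomorphic to $\mathbb R^2$.*
2. *$M_t$ is an annulus, and there is a catenoid $N$ such that $M_t\to N$ as $t\to-\infty$, smoothly and with multiplicity one on compact sets. Every $M_t$ lies outside $N$, that is, in the component of $\mathbb R^3\setminus N$ that does not contain the axis.*

### Previous work

Mramor [M, Theorem 1.1] proved this under two further hypotheses, together called *finite total curvature type*:

* **(a)** $M$ is homeomorphic to a compact surface with finitely many punctures.
* **(b)** There is a constant $C$ such that, for every $R$, we have $\int_{M_t\cap B_R}|A|^2<C$ for all sufficiently negative $t$.

I know of no other proof. The second alternative does occur, by Mramor and Payne [MP]. Flows that are only ancient are far more plentiful [MP, CHL].

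The proof in [M] controls the topology using White's regularity theory for long-time limits of mean convex flows [W1] and Dehn's lemma. It constructs the backward limit using Brakke flows and Simon's sheeting theorem. Its longest part proves multiplicity one, by following solid, hollow and nested "bridges" between sheets through time.

### What is new

We need none of the ingredients just listed. We work with the region $W\cong M\times\mathbb R$ swept out by the flow.

* The forward limit is handled by one integral inequality for $\log(1+1/H)$. Genus zero then follows from a linking number (§3).
* Multiplicity one follows from the divergence theorem in $W$, and a short Gauss–Bonnet computation replaces the sheeting theorem (§4).
* The topology of $M$ is read off from $\pi_1(M)=\pi_1(W)$, with no analysis of ends (§5).

Mramor's theorem is proved by the end of §5, without using (a). One further estimate, in §6, removes (b).

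Several ideas are borrowed. Obtaining the genus from the forward limit, and finishing with the halfspace and López–Ros theorems, come from [M]. Proposition 1 is a parabolic version of the classical argument that a positive Jacobi field implies stability [FS]. Lemma 3 is a form of White's one-sided minimization [W1] (see also [HK]). Proposition 5 follows Ilmanen's scheme [I] of choosing good times and applying Allard's theorem away from finitely many points. The estimate in §6 is the genus zero case of his local Gauss–Bonnet estimate.

### Standard results used

**(A) Compactness** [A; S1, §42; S2, §1]. If $\Sigma$ is a properly embedded surface in $B_r(y)$ and $y\in\Sigma$, then
$$r^{-2}|\Sigma|+\int_\Sigma H^2\ge c_0 \tag{2}$$
for an absolute constant $c_0>0$. Suppose $\Sigma_i$ are properly embedded surfaces in an open set, with locally bounded area and $\int H^2\to0$ on compact subsets. Then a subsequence converges to a stationary integral varifold. By (2), its support is the set of limit points of that subsequence.

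**(B) Allard's theorem and the constancy theorem** [A; S1, §§24, 41]. There is $\delta>0$ with the following property. If a stationary integral 2-varifold in $B_\rho(p)$ has mass at most $(1+\delta)\pi\rho^2$ and its support contains $p$, then near $p$ the support is a smooth embedded minimal surface. Also, a nonzero stationary 2-varifold supported in a connected, smooth, properly embedded surface has that whole surface as its support.

**(C) Local regularity** [B, W2]. Suppose that, as $t\to-\infty$, the area measures of a smooth properly embedded flow in a ball converge to the area measure of a smooth properly embedded surface. Then the convergence is smooth, with multiplicity one, on compact subsets. (The Gaussian density ratios at a small fixed scale are eventually close to $1$, so [W2] applies.)

**(D) Removable singularities** [G; W3, Appendix]. A properly embedded minimal surface in $B_r(p)\setminus\{p\}$, with finite area and finite total curvature and with $p$ in its closure, extends across $p$ as a smooth embedded minimal surface.

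**(E) Minimal surfaces in $\mathbb R^3$.** Two disjoint, connected, properly embedded minimal surfaces are planes (Hoffman–Meeks [HM]). A connected, complete, embedded minimal surface of genus zero and finite total curvature is a plane or a catenoid (López–Ros [LR]).

Below, $D$ is the Euclidean derivative, while $\nabla$ and $\Delta$ are taken on the surface.

## 2. The swept region

The spacetime track $\{(x,t):x\in M_t\}$ is a connected, properly embedded hypersurface, so it divides $\mathbb R^4$ into two components. Since $H>0$, the vector $\partial_t$ is everywhere transverse to it, and therefore always points into the same component. So each line $\{x\}\times\mathbb R$ crosses the track at most once.

Let $U_t$ be the component of $\mathbb R^3\setminus M_t$ into which $\nu$ points, and let $\Omega_t$ be the other component. We have just seen that the $M_t$ are disjoint, that $\Omega_t$ increases with $t$, and that $U_t$ decreases. Put
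$$\Omega=\bigcup_t\Omega_t,\qquad U=\bigcup_tU_t,\qquad W=\bigcup_tM_t=\Omega\cap U,\qquad N=\partial U .$$
The sets $\Omega$, $U$, $W$ are open and connected, and $N\subset\Omega_t$ for every $t$. The map $F:M\times\mathbb R\to W$ is a diffeomorphism with Jacobian $H$. In particular, $\nu$ is a smooth unit vector field on $W$, and $\operatorname{div}\nu=-H$.

A ball centred on $\partial\Omega$ meets $M_t$ for all large $t$, while a compact set disjoint from $\partial\Omega$ misses $M_t$ for all large $t$. The same holds for $N$ as $t\to-\infty$. Hence *the set of limit points of $M_{t_i}$ is $\partial\Omega$ whenever $t_i\to+\infty$, and is $N$ whenever $t_i\to-\infty$.* Either set may be empty.

For $0\le\phi\in C_c^\infty(\mathbb R^3)$ we have
$$\int_{\mathbb R}\int_{M_t}\phi H\,dt=\int_W\phi ,\qquad \frac{d}{dt}\int_{M_t}\phi=\int_{M_t}\big(HD_\nu\phi-H^2\phi\big).$$
Thus $\int_a^b\int_{M_t}\phi H^2\,dt\le\int_{M_a}\phi+\int_W|D\phi|$. With (1), this gives
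$$\int_{\mathbb R}\int_{M_t\cap B_R}(H+H^2)\,dt<\infty\qquad\text{for every }R. \tag{3}$$

We shall twice use the following **convexity criterion**: *a connected open set $G\subset\mathbb R^3$ is convex if every point of $\partial G$ lies on a plane disjoint from $G$.* Indeed, each such plane bounds an open halfspace containing $G$. The intersection of these halfspaces is convex, contains $G$ and misses $\partial G$, so it equals $G$.

## 3. The future

**Proposition 1.** *The set $\partial\Omega$ is a possibly empty union of planes. Hence $\Omega$ is convex.*

*Proof.* Let $f=\log(1+1/H)>0$. As a function of $H$ it satisfies
$$Hf'=-\frac1{1+H},\qquad f''\ge(f')^2,\qquad Hf^2\le1,$$
the last because $\log(1+s)\le\sqrt s$. The equation $\partial_tH=\Delta H+|A|^2H$ therefore gives
$$\partial_tf\le\Delta f-|\nabla f|^2-\frac{|A|^2}{1+H}.$$
Let $0\le\phi\in C_c^\infty(\mathbb R^3)$. Integrating by parts, and discarding the term $-\phi^2fH^2$ that comes from the area element, we get
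$$
\begin{aligned}
\frac d{dt}\int_{M_t}\phi^2f+\int_{M_t}\frac{\phi^2|A|^2}{1+H}
&\le\int_{M_t}\Big(2\phi|D\phi||\nabla f|-\phi^2|\nabla f|^2+2\phi|D\phi|Hf\Big)\\
&\le\int_{M_t}\big(2|D\phi|^2+\phi^2H\big).
\end{aligned}
$$
For $R\ge2$, take the logarithmic cutoff $\phi$ that equals $1$ on $B_R$ and $0$ outside $B_{R^2}$. By (1), $\int_{M_t}|D\phi|^2\le c\Lambda/\log R$ for all $t$, with $c$ an absolute constant. Average the inequality over $[0,T]$ and let $T\to\infty$. Using $f>0$ and (3), we obtain
$$\liminf_{t\to\infty}\int_{M_t\cap B_R}\Big(\frac{|A|^2}{1+H}+H^2\Big)\le\frac{2c\Lambda}{\log R}.$$
So there are times $t_i\to\infty$ at which this integral tends to $0$ on every fixed ball. By Cauchy–Schwarz and (1), also $\int_{M_{t_i}\cap B_R}|A|\to0$ for every $R$.

Lift the area measure of $M_{t_i}$ to $\mathbb R^3\times S^2$ by $x\mapsto(x,\nu(x))$, and let $m$ be a subsequential limit. By (A) and §2, the support of $m$ projects onto $\partial\Omega$. Given $a\in\mathbb R^3$ and $\psi\in C_c^1(\mathbb R^3\times S^2)$, apply the divergence theorem on $M_{t_i}$ to the tangent field $\psi(x,\nu)\,a\times\nu$. The terms in which $\nu$ is differentiated are $O(|A|)$, so in the limit
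$$\int(a\times v)\cdot D_x\psi(x,v)\,dm(x,v)=0 .$$
Hence $m$ is invariant under every flow $(x,v)\mapsto(x+s\,a\times v,\,v)$. Thus, if $(x,v)\in\operatorname{spt}m$, the whole plane $x+v^\perp$ lies in $\partial\Omega$. The convexity criterion finishes the proof. ∎

**Corollary 2.** *$M$ has genus zero.*

*Proof.* Otherwise $M$ contains simple closed curves $\alpha,\beta$ that meet exactly once, transversally. Write $\alpha_s,\beta_t$ for their images in $M_s,M_t$.

Let $s<t$. By convexity, $\alpha_s$ bounds a singular disc in $\Omega$. For large $T$ this disc lies in $\Omega_T$, and so misses $\beta_T$. The flow moves $\beta_t$ to $\beta_T$ without meeting $\alpha_s$, so the linking number $\operatorname{lk}(\alpha_s,\beta_t)$ is zero. Exchanging the roles of the curves gives the same conclusion for $s>t$.

But $\alpha_0$ crosses the annulus $F(\beta\times[-1,1])$ exactly once, transversally. So $\operatorname{lk}(\alpha_0,\beta_1)-\operatorname{lk}(\alpha_0,\beta_{-1})=\pm1$, a contradiction. ∎

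## 4. The past

We first show that the flow converges smoothly wherever $N$ is smooth. Suppose that $N$ meets a ball $B$ in a smooth disc that divides $B$ into two sides. Since $N=\partial U$, each side is either contained in $U$ or disjoint from $U$, and at least one side is contained in $U$.

**Lemma 3.** *If $B^+$ is a side contained in $U$, then $M_t\cap B^+\to N\cap B$ as $t\to-\infty$, smoothly and with multiplicity one on compact subsets of $B$.*

*Proof.* Since $M_t$ misses $N$, the surfaces $M_t\cap B^+$ form a properly embedded flow in $B$. The region $E_t=B^+\cap\Omega_t$ lies in $W$ and decreases to the empty set as $t\to-\infty$. Its boundary in $B$ consists of $N\cap B$ and $M_t\cap B^+$, and its outward normal along the latter is $\nu$.

Let $0\le\phi\in C_c^1(B)$. Apply the divergence theorem to $\phi\nu$ on $E_t$. (As $\nu$ is not defined on $N$, first push $N$ slightly into $B^+$, and then pass to the limit.) Since $|\nu|=1$ and $\operatorname{div}\nu<0$,
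$$\int_{M_t\cap B^+}\phi\le\int_N\phi+\int_{E_t}|D\phi|=\int_N\phi+o(1).$$
Conversely, the sets $B^+\cap U_t$ increase to $B^+$, and their boundaries in $B$ are the surfaces $M_t\cap B^+$. Lower semicontinuity of perimeter gives $\liminf\int_{M_t\cap B^+}\phi\ge\int_N\phi$. So the area measures converge, and (C) applies. ∎

To show that $N$ is smooth we use an elementary formula. Let $d=|x-p|$, and let $\rho>0$ be a regular value of $d$ on $M_t$. Let $\gamma$ be a unit speed boundary curve of $M_t\cap\overline B_\rho(p)$, with geodesic curvature $k_g$. Differentiating $|\gamma-p|^2=\rho^2$ twice gives $\rho|\nabla d|\,k_g=1+(\gamma-p)\cdot\vec A(\gamma',\gamma')$. Hence
$$\Big|k_g-\frac1{\rho|\nabla d|}\Big|\le\frac{|A|}{|\nabla d|}. \tag{4}$$

**Lemma 4.** *Let $\delta$ be as in (B). There is $\varepsilon=\varepsilon(\Lambda)>0$ with the following property. If $\int_{M_t\cap B_{2r}(p)}|A|^2<\varepsilon$, then for some $\rho\in(r,2r)$ every component $P$ of $M_t\cap\overline B_\rho(p)$ has area at most $(1+\delta)\pi\rho^2$.*

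*Proof.* We may take $p=0$, $r=1$ and $\varepsilon<1$. By (1), $\int_{M_t\cap B_2}|A|=O(\sqrt\varepsilon)$. By the coarea formula and Sard's theorem, there is a regular value $\rho\in(1,2)$ with
$$\int_{M_t\cap\partial B_\rho}\frac{|A|}{|\nabla d|}=O(\sqrt\varepsilon).$$
Since $M_t$ is connected and noncompact, $P$ has nonempty boundary, so $\chi(P)\le1$. Now (4), Gauss–Bonnet and $|K|\le|A|^2/2$ give
$$\frac{|\partial P|}\rho\le\int_{\partial P}k_g+O(\sqrt\varepsilon)=2\pi\chi(P)-\int_PK+O(\sqrt\varepsilon)\le2\pi+O(\sqrt\varepsilon).$$
The first variation formula for the position vector then gives
$$2|P|\le\rho|\partial P|+\rho\int_PH\le\big(2\pi+O(\sqrt\varepsilon)\big)\rho^2 .\qquad∎$$

By (3), we can fix times $t_i\to-\infty$ such that the surfaces $\Sigma_i=M_{t_i}$ satisfy $\int_{\Sigma_i\cap B_R}H^2\to0$ for every $R$. Moreover,
$$\sup_R\ \limsup_{i\to\infty}\int_{\Sigma_i\cap B_R}|A|^2<\infty. \tag{5}$$
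Under Mramor's hypothesis (b), this is immediate. In §6 we prove it without (b).

**Proposition 5.** *$N$ is a smooth, properly embedded minimal surface of finite total curvature, possibly empty or disconnected.*

*Proof.* We pass to subsequences freely. By (5), the measures $|A|^2\,d\mathcal H^2$ on $\Sigma_i$ converge to a finite measure $\sigma$. The set $S=\{p:\sigma(\{p\})\ge\varepsilon\}$ is finite. Fix $p\in N\setminus S$.

*Step 1: near $p$, the set $N$ is a finite union of minimal discs.* Choose $r$ with $\sigma(\overline B_{2r}(p))<\varepsilon$. For large $i$, Lemma 4 gives radii $\rho_i$, and we may assume $\rho_i\to\rho\in[r,2r]$.

Consider the components of $\Sigma_i\cap\overline B_{\rho_i}(p)$ that meet $B_{r/2}(p)$. By (1) and (2) their number is bounded, so we may list them as $P_i^1,\dots,P_i^n$ with $n$ fixed. By (A), each $P_i^j$ converges in $B_\rho(p)$ to a stationary integral varifold $V^j$, of mass at most $(1+\delta)\pi\rho^2$. Within $B_{r/2}(p)$, the union of the supports of the $V^j$ is $N$.

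Discard those $V^j$ whose support does not contain $p$. By (B), there is a small ball $B$ about $p$ such that $N\cap B$ is the union of the remaining sets $N^j=\operatorname{spt}V^j\cap B$, and each $N^j$ is a smooth minimal disc through $p$ that divides $B$ into two sides.

*Step 2: the discs coincide.* Fix $j$ and $k$. The surface $P_i^j\cap B$ is disjoint from $N^k$, because $M_t$ never meets $N$. So it splits into two properly embedded surfaces in $B$, one on each side of $N^k$ (either may be empty). By (A), at least one of these two sequences has a nonzero stationary limit. This limit is supported in $N^j$, so by the constancy theorem its support is all of $N^j$.

Thus $N^j$ lies weakly on one side of $N^k$ and touches it at $p$. The strong maximum principle gives $N^j=N^k$. Hence $N\setminus S$ is a smooth embedded minimal surface.

*Step 3: the points of $S$.* Lemma 3 now applies near every point of $N\setminus S$. It shows that the measure $|A|^2\,d\mathcal H^2$ on $N\setminus S$ is at most $\sigma$, and that $N\setminus S$ inherits the area bound (1). Also, $N$ has no isolated points: by (A) it is the support of a limit of the area measures of $\Sigma_i$, and by (1) this limit has no atoms. So (D) shows that $N$ is smooth at the points of $S\cap N$ too. Finally, $N$ is closed, so it is properly embedded. ∎

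## 5. Proof of the theorem

Suppose first that $N$ is a union of planes, possibly empty. We have $\partial W\subset\partial\Omega\cup N$, and both $\partial\Omega$ and $N$ are unions of planes disjoint from $W$. By the convexity criterion, $W$ is convex. Since $W\cong M\times\mathbb R$, the noncompact surface $M$ is simply connected. So it is homeomorphic to $\mathbb R^2$.

Otherwise $N$ has a nonflat component. This component is disjoint from the other components of $N$ and from the planes that make up $\partial\Omega$. By (E), $N$ is connected and $\partial\Omega=\emptyset$. So $W=U$ is one of the two components of $\mathbb R^3\setminus N$.

In particular, at each point of $N$ exactly one side lies in $U$. By Lemma 3, $M_t\to N$ as $t\to-\infty$, smoothly and with multiplicity one on compact sets. Every compact subdomain of $N$ therefore embeds in $M$, so $N$ has genus zero by Corollary 2. By Proposition 5 and (E), $N$ is a catenoid.

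If $W$ is the inside of $N$, then $W$ is simply connected, and again $M\cong\mathbb R^2$. If $W$ is the outside, then $\pi_1(M)=\pi_1(W)=\mathbb Z$. The orientable surface $M$ is then an annulus, and the second alternative holds. ∎

This completes the proof of Mramor's theorem.

## 6. Hypothesis (b) is unnecessary

It remains to prove (5) without (b). We use only (1), (4) and Corollary 2.

Let $d=|x|$, let $\rho$ be a regular value of $d$ on $M_t$, and put $Q=M_t\cap\overline B_\rho$. Let $b$ be the number of boundary curves of $Q$. Since $M$ has genus zero, $\chi(Q)\ge-b$. Every closed space curve has total curvature at least $2\pi$, so $2\pi b\le\int_{\partial Q}(|k_g|+|A|)$. By Gauss–Bonnet and (4),
$$\int_Q(|A|^2-H^2)=-4\pi\chi(Q)+2\int_{\partial Q}k_g\le\int_{\partial Q}\frac{4/\rho+6|A|}{|\nabla d|}.$$
Multiply by $2(2R-\rho)/R^2$ and integrate over $\rho\in(R,2R)$. With $\zeta=\min\{1,(2-d/R)_+\}$, the coarea formula and (1) give
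$$\int_{M_t}\zeta^2(|A|^2-H^2)\le\int_{M_t\cap B_{2R}}\Big(\frac8{R^2}+\frac{12\,\zeta|A|}R\Big)\le\frac12\int_{M_t}\zeta^2|A|^2+320\Lambda .$$
Therefore
$$\int_{M_t\cap B_R}|A|^2\le2\int_{M_t\cap B_{2R}}H^2+640\Lambda .$$
Taking $t=t_i$ proves (5), and with it the theorem as stated. ∎
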